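\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\LL}{{\vdash}}
\newcommand{\RR}{{\dashv}}
\newcommand{\stc}{\operatorname{sc}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Star}{\operatorname{Star}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Br}{\mathcal B}
\newcommand{\cl}{\mathsf c}
\newcommand{\op}{\mathsf o}
\newcommand{\start}{\mathsf{start}}
\newcommand{\acc}{\mathsf{accept}}
\title{The State Complexity of Concatenation and Star\\
for Two-Way Deterministic Finite Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
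\begin{document}
\maketitle

\begin{abstract}
The known lower and upper bounds on the state complexity of
concatenation, square, Kleene star and projection for two-way
deterministic finite automata are an exponential apart. We remove this
gap for all four operations. Concatenating languages with $m$ and $n$
states costs $2^{\Theta(m+n)}$ states in the worst case, and the square
costs $2^{\Theta(n)}$. The star costs $2^{2^{(1+o(1))n}}$ states, and
projection costs $2^{2^{\Theta(n)}}$. Up to the constants in the
exponents, the lower bounds hold over six letters. The upper bound for
concatenation uses four synchronized walks, which let an automaton
examine one side of a tape position and then find that position again
without marking it. The lower bound for the star encodes reachability
on $2^{n-o(n)}$ vertices in the factorizations of a word, and applies a
variant of a recent rank bound for matching diagrams.
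\end{abstract}

\section{Introduction}\label{sec:intro}

Concatenation and star are defined by the existence of a factorization.
A word belongs to $KL$ if it can be cut into a word of $K$ and a word of
$L$, and it belongs to $L^*$ if it can be cut into any number of words of
$L$. A deterministic machine is not told where the cuts are. For one-way
finite automata, the subset construction follows all the possibilities
at once, and both operations have exponential state
complexity~\cite{YZS}.

Two-way deterministic finite automata (2DFAs) present a further
difficulty. An automaton for a factor may return many times to the ends
of that factor. When the factor lies inside a longer word, nothing on
the tape identifies those ends. One can avoid the difficulty by
converting the arguments to one-way automata~\cite{Shepherdson}, but the
conversion and the subset construction each cost an exponential.

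Jir\'askov\'a and Okhotin~\cite{JO} began the study of these costs in
2008. For the concatenation of an $m$-state and an $n$-state 2DFA they
proved a lower bound exponential in $n$ and the upper bound
$2m^{m+1}2^{n^{n+1}}$. For the square, the star and projections they
proved the lower bound $\frac1n2^{n/2-1}$ and the upper bound
$2^{O(n^{n+1})}$. For each of the four operations, this leaves open
whether the cost is singly or doubly exponential. We know of no later
improvement.

We settle all four cases. Concatenation and square are singly
exponential, with a linear exponent:
\[
 \Cat(m,n)=2^{\Theta(m+n)},\qquad \Sq(n)=2^{\Theta(n)}.
\]
Star and projection are doubly exponential:
\[
 \Star(n)=2^{2^{(1+o(1))n}},\qquad \Proj(n)=2^{2^{\Theta(n)}}.
\]
Each function here is the worst-case number of states of a smallest
2DFA for the result of the operation.

The proofs represent the behavior of a 2DFA on a word by disjoint
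curves, with $4n$ points on each boundary between cells. The curves to
the left of a boundary match these points in pairs, and so do the curves
to its right. The boundary is a correct cut for $KL$ when one set of
points, taken from a fixed family, is a union of left pairs and another
is a union of right pairs. Storing the matchings would take order
$n\log n$ bits. Our automaton stores only the two sets and moves them
toward the left endmarker.

To move the sets past a turn of a curve, the automaton needs one pair of
the matching at that turn. It must leave the position to find this pair,
and it must come back. We use two walkers that start at the turn and
always stay at the same tape position. They never pass beyond the turn,
and their walk can be retraced. Two more walkers, synchronized with
them, test a candidate pair. This procedure has polynomially many
states. A traversal of the configuration tree then searches through all
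cuts and all choices of sets.

For the star, we construct an $n$-state automaton that compares a label
at the beginning of its input with a label at the end. There are
$2^{n-o(n)}$ labels. A factorization into accepted words is then a path
in a graph on these labels, so an automaton for the star must multiply
relations on a set of that size. An algebraic argument shows that this
takes exponentially many states in the number of labels.

\paragraph{Related work.}
The Boolean operations on 2DFAs have linear cost~\cite{GMP,JO}, and
Arif~\cite{ArifExact} recently determined the exact cost of
complementation. Kunc and Okhotin~\cite{KOUnary} found the asymptotic
costs of concatenation and star over a one-letter alphabet.

The algebraic argument in our lower bound is due to
OpenAI~\cite{OpenAI}, who used it to prove an exponential lower bound
for the one-way liveness problem of Sakoda and Sipser~\cite{SS}. Their
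theorem assumes a homomorphism onto the monoid of all relations, and our
witness supplies a smaller monoid. Section~\ref{sec:rank} therefore gives
their argument in full under a weaker hypothesis. One of its steps,
passing to a least idempotent so that permutations lift to invertible
diagrams, is also used by Arif~\cite{ArifTwo}.

The curves come from Sipser's tree traversal~\cite{Sipser}, in the
linear-size form developed in~\cite{GMP,KORev}. The sets of crossing
states in Lemma~\ref{lem:star-upper} and the increasing sequences in
Lemma~\ref{lem:dialogue} adapt the frontiers and the lower-bound
construction of Kapoutsis~\cite{Kapoutsis}. The parity argument in
Lemma~\ref{lem:climb} is that of the mountain-climbing
theorem~\cite{Whittaker,GPY}. Two synchronized runs were used by
Hopcroft and Ullman~\cite{HU}, and by Dartois, Fournier, Jecker and
Lhote~\cite{DFJL}, to follow a one-way computation in both directions.
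No result of these papers is used without proof.

\section{Preliminaries and main results}\label{sec:model}

\subsection{Automata and acceptance}

A 2DFA $A=(Q,\Sigma,\delta,s,f)$ has a finite state set $Q$, a finite
alphabet $\Sigma$, states $s,f\in Q$, and a partial transition function
\[
 \delta:Q\times(\Sigma\sqcup\{\LL,\RR\})\rightharpoonup Q\times\{-1,+1\}.
\]
On an input $w$ of length $t$, cells $0,\ldots,t+1$ hold $\LL w\RR$, and
no transition leaves these cells. The automaton starts in state $s$ on
cell $1$. It accepts if it reaches state $f$ on cell $0$, and
$\delta(f,\LL)$ is undefined. Every other computation, finite or
infinite, rejects. For $0\le i\le t$, \emph{cut $i$} is the boundary
between cells $i$ and $i+1$.

An automaton is \emph{direction-determinate} if no state is entered by
moves in both directions. For this purpose $s$ counts as entered by a
right move. Recording the last direction makes any 2DFA
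direction-determinate with twice as many states.

\subsection{State complexity}

Let $\stc(L)$ be the least number of states of a 2DFA for $L$. We have
$\stc(\Sigma^*)=1$. A one-way deterministic automaton becomes a 2DFA
after the addition of a final state that sweeps left. The reversal of a
language satisfies
\begin{equation}\label{eq:reverse}
 \stc(L^R)\le\stc(L)+2,
\end{equation}
since the mirror image of an automaton needs only an initial sweep to the
right and a final sweep to the left.

Let $\Cat(m,n)$ be the supremum of $\stc(KL)$ over all finite alphabets
and all languages with $\stc(K)\le m$ and $\stc(L)\le n$. Define $\Sq(n)$,
$\Star(n)$ and $\Proj(n)$ in the same way from $LL$, $L^*$ and the
projections of $L$. A \emph{projection} erases some letters and leaves
the others unchanged. We write $[k]=\{1,\ldots,k\}$, and logarithms have
base two.

\begin{theorem}[Concatenation and square]\label{thm:cat}
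With $k=\max(m,n)$,
\[
 2^{k-O(\sqrt{k\log k})}\le\Cat(m,n)\le O\bigl(16^{m+n}(m+n)^6\bigr).
\]
Moreover, $2^{n-O(\sqrt{n\log n})}\le\Sq(n)\le\Cat(n,n)$. Thus
$\Cat(m,n)=2^{\Theta(m+n)}$ and $\Sq(n)=2^{\Theta(n)}$. These last two
estimates also hold over a fixed five-letter alphabet.
\end{theorem}

\begin{theorem}[Star and projection]\label{thm:star}
We have
\begin{align*}
 2^{n-O(\sqrt{n\log n})}&\le\log\Star(n)\le2^n+O(n\log n),\\
 2^{n-O(\sqrt{n\log n})}&\le\log\Proj(n)\le16^n+1.
\end{align*}
Over a fixed six-letter alphabet, both operations cost
$2^{2^{\Theta(n)}}$ states.
\end{theorem}

\section{The witnesses}\label{sec:witness}

\subsection{Encoding a graph}

Let $H$ be a finite set of \emph{labels}, and let $E$ be a reflexive and
symmetric relation on $H$ whose graph is connected. Suppose that each
$e\in E$ is assigned two nonempty words $\cl_e$ and $\op_e$ that avoid
the letter $\#$. We call $\cl_e\op_e$ the \emph{item} of $e$, and the cut
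between its two parts its \emph{center}. A \emph{list} is a concatenation
of items and letters $\#$.

A language $L$ \emph{encodes} $(H,E)$ if the following holds in every
list. An interval spells a word of $L$ if and only if it contains exactly
one $\#$ and runs from the center of an item $(x,y)$ to the center of an
item $(x',y')$ with $y=x'$. Thus the item $(x,y)$ can close a factor with
label $x$ and open one with label $y$.

\begin{lemma}[A five-letter witness]\label{lem:five}
For every $\ell\ge1$, the complete graph on $2^\ell$ labels is encoded by
the language of a direction-determinate 2DFA with five letters and
$O(\ell)$ states.
\end{lemma}
\begin{proof}
Use the letters $0,1,\langle,\rangle,\#$ and the labels $H=\{0,1\}^\ell$.
Put $\cl_{(x,y)}=x\rangle$ and $\op_{(x,y)}=\langle y$. Let $L$ consist of
the words $\langle xzx\rangle$ in which $x\in H$ and $z$ contains exactly
one $\#$. The brackets in a list occur only at centers, so $L$ encodes
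the complete graph.

A constant number of states checks the first letter, the last letter and
the number of occurrences of $\#$. The automaton then compares the
$i$th bits of the two labels for $i=1,\ldots,\ell$. Starting at $\LL$
with $i$ in its state, it counts down to the required bit. It reads the
bit and counts up on the way back to $\LL$, which recovers $i$. It carries
$i$ and the bit to $\RR$, visits the corresponding bit there in the same
manner, and returns to $\LL$. It rejects if the two symbols are not equal
bits. Each state holds one counter, one bit and one of constantly many
phases. Finally, record the last direction in the state.
\end{proof}

\subsection{Almost one bit per state}

The leading constants in the lower bounds require a more economical
comparison. Fix $k\ge2$ and $p=\lfloor k/2\rfloor$. A \emph{pattern} is a
sequence $\pi=(a_1,b_1,\ldots,a_p,b_p)$ in $[k]$ with
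$a_1<\cdots<a_p$ and $b_1<\cdots<b_p$. The number of patterns is
\[
 \kappa=\binom kp^2\ge\frac{4^k}{(k+1)^2}.
\]
Write $\pi<\pi'$ if their first difference has the form $a_i<a'_i$ or
$b_i>b'_i$. This is a linear order, which we use to identify the patterns
with $1,\ldots,\kappa$.

The \emph{dialogue} of $(\pi,\pi')$ is an exchange between a left player
holding $\pi$ and a right player holding $\pi'$. The left player opens
with $a_1$. The right player answers $a'_i$ with $b'_i$. The left player
answers $b_i$ with $a_{i+1}$ for $i<p$, and \emph{finishes} on receiving
$b_p$. A player who receives any other message is stuck.

\begin{lemma}\label{lem:dialogue}
The dialogue of $(\pi,\pi')$ finishes if $\pi=\pi'$ and gets stuck if
$\pi<\pi'$.
\end{lemma}
\begin{proof}
The messages follow the common prefix of the two patterns. This proves
the first assertion. If the first difference is $a_i<a'_i$, then the
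message $a_i$ exceeds $a'_1,\ldots,a'_{i-1}$ and is smaller than
$a'_i,\ldots,a'_p$. The right player is stuck. If the first difference is
$b_i>b'_i$, the message $b'_i$ stops the left player for the same reason.
\end{proof}

\begin{lemma}[A witness with many labels]\label{lem:dense}
For all large $n$, some connected graph on $2^{n-O(\sqrt{n\log n})}$
labels is encoded by the language of a direction-determinate 2DFA with at
most $n$ states.
\end{lemma}
\begin{proof}
Let $g\ge3$, and let $H$ be a largest subset of $[\kappa]^g$ on which the
sum of the coordinates is constant. Then $|H|\ge\kappa^{g-1}/g$. Distinct
labels $x,y$ satisfy $x_\gamma<y_\gamma$ in some coordinate. By
Lemma~\ref{lem:dialogue}, the dialogues of $(x_\gamma,y_\gamma)$ finish
for all $\gamma$ exactly when $x=y$.

Let $E$ consist of the pairs of labels that differ in at most two
coordinates. The graph is connected: if $x\ne y$, increase by one a
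coordinate with $x_\gamma<y_\gamma$, decrease by one a coordinate with
$x_\gamma>y_\gamma$, and repeat. The alphabet consists of $\#$ and
distinct letters $\cl_e,\op_e$ for $e\in E$.

The main states are $F(\gamma,a)$ and $B(\gamma,a)$ for $\gamma\in[g]$
and $a\in[k]$. They carry messages of dialogue $\gamma$ to the right and
to the left, respectively. For each $e=(x,y)\in E$, order the coordinates
as $\gamma_1,\ldots,\gamma_g$ so that $x$ and $y$ agree at
$\gamma_3,\ldots,\gamma_g$. Choose a permutation $\tau_e$ of the main
states that maps $F(\gamma_i,\cdot)$ onto $F(i,\cdot)$ and
$B(\gamma_i,\cdot)$ onto $B(i,\cdot)$. For $i\le2$ it preserves the
second index. For $i\ge3$, with
$x_{\gamma_i}=y_{\gamma_i}=(a_1,b_1,\ldots,a_p,b_p)$, it satisfies
\[
 \tau_eF(\gamma_i,a_j)=F(i,j),\qquad \tau_eB(\gamma_i,b_j)=B(i,j)
 \qquad(j\in[p]).
\]
The transitions of a main state $q$ on ordinary letters are
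\[
\begin{array}{c|ccc}
 &\cl_e&\op_e&\#\\\hline
 q=F(\gamma,a)&(\tau_eq,+1)&(\tau_e^{-1}q,+1)&(q,+1)\\
 q=B(\gamma,a)&(\tau_e^{-1}q,-1)&(\tau_eq,-1)&(q,-1).
\end{array}
\]
Hence every main state crosses a list unchanged.

For $i\ge3$, the endmarkers play the pattern $(1,1,\ldots,p,p)$. The
right marker changes $F(i,j)$ to $B(i,j)$ for $j\le p$. The left marker
changes $B(i,j)$ to $F(i,j+1)$ for $j<p$, and changes $B(i,p)$ to
$F(i+1,1)$ for $i<g$. From $B(g,p)$ at the left marker, the automaton
starts a final check with constantly many new states. This check accepts
if the input begins with a letter $\op_e$, ends with a letter $\cl_{e'}$,
and contains exactly one $\#$.

For $i\le2$, the endmarkers pass the message back to the adjacent letter.
The right marker changes $F(i,a)$ to a new state $F'(i,a)$, and the left
marker changes $B(i,b)$ to a new state $B'(i,b)$. For $e=(x,y)$, with the
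ordering chosen above, add the following transitions.
\begin{itemize}
\item On $\cl_e$, state $F'(i,a)$ moves left into $B(\gamma_i,b)$, where
$b$ is the answer to $a$ of a right player holding $x_{\gamma_i}$.
\item On $\op_e$, state $B'(i,b)$ moves right into $F(\gamma_i,a)$, where
$a$ is the answer to $b$ of a left player holding $y_{\gamma_i}$. If that
player finishes, it moves into $F(\gamma_{i+1},a)$ instead, where $a$ is
the opening message of $y_{\gamma_{i+1}}$.
\item On $\op_e$, a new initial state moves right into $F(\gamma_1,a)$,
where $a$ is the opening message of $y_{\gamma_1}$.
\end{itemize}
All other transitions are undefined.

An interval of a list can pass the final check only if it has the form
$\op_{(x,y)}\,z\,\cl_{(x',y')}$, where $z$ is a list with one $\#$. On such
a word, the automaton runs the $g$ dialogues of $(y_\gamma,x'_\gamma)$
one after another. It reaches the final check exactly when all of them
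finish, that is, when $y=x'$. Its language therefore encodes $(H,E)$.

The automaton is direction-determinate and has $2kg+4k+O(1)$ states.
Take $k=\lceil\sqrt{n\log n}\rceil$ and the largest $g$ for which this
number is at most $n$. Then
\[
 \log|H|\ge(g-1)\bigl(2k-2\log(k+1)\bigr)-\log g
 =n-O(\sqrt{n\log n}).\qedhere
\]
\end{proof}

\section{Matching diagrams}\label{sec:diagrams}

A \emph{diagram} from a finite set $P$ to a finite set $P'$ is a perfect
matching on $P\sqcup P'$. The elements of $P$ are its left \emph{ports},
and those of $P'$ are its right ports. To multiply two diagrams, identify
the right ports of the first with the left ports of the second, pair the
ends of each resulting path, and discard the cycles. This multiplication
is associative. A set of ports \emph{splits} a pair if it contains
exactly one of its members.

Fix an $n$-state 2DFA $A$. A \emph{crossing} $(q,d)$ of a cut is a move
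across that cut in direction $d$ that arrives in state $q$. It is
\emph{outgoing} for the cell it leaves and \emph{incoming} for the cell it
enters. Give each crossing $o$ two ports $o^0,o^1$. Every cut thus
carries a copy of the set $P=Q\times\{-1,+1\}\times\{0,1\}$, of size $4n$.

In a cell with symbol $a$, the function $\delta$ sends each incoming
crossing to at most one outgoing crossing. Suppose that $o$ is outgoing
and has the predecessors $i_1,\ldots,i_k$, in a fixed order. Form the
pairs
\[
 \{o^0,i_1^0\},\ \{i_1^1,i_2^0\},\ \ldots,\ \{i_{k-1}^1,i_k^0\},\
 \{i_k^1,o^1\},
\]
or the single pair $\{o^0,o^1\}$ if $k=0$. For an incoming crossing $i$
without a successor, form $\{i^0,i^1\}$. These pairs make up a diagram
$D_a$ that depends only on $a$. The diagram $D_\LL$ has no left ports and
$D_\RR$ has no right ports. For $w\in\Sigma^*$, let $D_w$ be the product
of the diagrams of its letters.

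On the whole tape, every port belongs to two pairs, so the pairs form
cycles. Let $\alpha=(s,+1)$ and $\beta=(f,-1)$ be the initial and the
accepting crossing of cut $0$.

\begin{lemma}[The accepting cycle]\label{lem:tour}
The cycle through $\beta^0$ consists of the ports of exactly those
crossings from which $A$ goes on to accept.
\end{lemma}
\begin{proof}
These crossings form a finite tree with root $\beta$, in which the
children of a crossing are its predecessors. Let $o$ belong to the tree.
Follow the pairs from $o^0$, starting in the cell for which $o$ is
outgoing. We claim that this path reaches $o^1$ after visiting precisely
the ports of the proper descendants of $o$. This is immediate at a leaf.
In general, the displayed pairs join the paths of the children in order,
so the claim follows by induction. At the root, the pair
$\{\beta^0,\beta^1\}$ of $D_\LL$ closes the path.
\end{proof}

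\begin{corollary}\label{cor:diagrams}
Let $A$ be an $n$-state 2DFA with language $L$.
\begin{enumerate}
\item[(a)] If $D_u=D_v$, then $xuy\in L$ is equivalent to $xvy\in L$ for
all words $x,y$.
\item[(b)] There is a family $\mathcal G$ of subsets of $P$ such that
$w\in L$ if and only if some $Y\in\mathcal G$ is a union of pairs of
$D_wD_\RR$.
\item[(c)] For every $S\subseteq Q$, a 2DFA with $8n+1$ states recognizes
the words on which $A$ accepts after some crossing $(q,-1)$, with
$q\in S$, of some cut. The crossing need not be reachable from the
initial configuration.
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:tour}, $w\in L$ exactly when $\alpha^0$ and $\beta^0$
lie on one of the cycles formed by the two matchings $D_\LL$ and
$D_wD_\RR$ of $P$. This proves (a).

The ports $\alpha^0$ and $\beta^0$ belong to different pairs of $D_\LL$.
Let $\mathcal G$ consist of the sets that split these two pairs and no
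other pair of $D_\LL$. In a union of cycles, some set of vertices splits
exactly two prescribed edges if and only if those edges lie on the same
cycle. This proves (b).

For (c), follow the cycle of Lemma~\ref{lem:tour}, storing the last port
passed and the direction of the move. Start on cell $1$ as if $\beta^0$
had just been passed to the right. On meeting a port of a crossing in
$S\times\{-1\}$, enter a final state that sweeps left. If there is no such
port, the computation is infinite and rejects.
\end{proof}

\section{Diagram monoids that compute relations}\label{sec:rank}

We next show that diagrams which multiply relations on $h$ points have
exponentially many ports. The proof follows~\cite{OpenAI}. We check that
it needs only three kinds of relations in the image.

\subsection{Rank, support and restriction}

Let $\Br_r$ be the monoid of diagrams from $[r]$ to $[r]$. The
\emph{rank} of a diagram is its number of \emph{through pairs}, which
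join a left port to a right port. The rank of a product is at most the
rank of each factor. The \emph{support} of $x\in\Br_r$ is the set of
indices $i$ for which $x$ does not pair left $i$ with right $i$. The
diagrams supported in a set $Z$ form a submonoid, and each has rank at
least $r-|Z|$. Since $\Br_r$ is finite, every element has an idempotent
positive power.

\begin{lemma}\label{lem:support}
Let $e\in\Br_r$ be an idempotent of rank $\rho$.
\begin{enumerate}
\item[(a)] We have $|\supp e|\le2(r-\rho)$.
\item[(b)] There are diagrams $p_e$ from $[r]$ to $[\rho]$ and $q_e$ from
$[\rho]$ to $[r]$ with $p_eq_e=e$ and $q_ep_e=1$.
\item[(c)] Let $p,q$ be any diagrams with $qp=1$, multiplied along $[r]$.
For every $Z\subseteq[r]$ there is a set $Z'$ with $|Z'|\le|Z|$ such that
$\supp(qxp)\subseteq Z'$ whenever $\supp x\subseteq Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $e$ pairs left $j$ with right $i$, and left $i$ with right
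$k$. Then $e^2$ pairs left $j$ with right $k$, so $k=i$. Hence every index
in the support has a port outside the through pairs. There are
$2(r-\rho)$ such ports, which proves (a).

Cutting the through pairs of $e$ in the middle gives $e=p_eq_e$. The
mirror image of $p_e$ is a left inverse of $p_e$, and that of $q_e$ is a
right inverse of $q_e$. Canceling in $p_eq_ep_eq_e=p_eq_e$ proves (b).

For (c), the through pairs of $qp=1$ come from disjoint paths. Let $Z'$
index those paths that meet a middle port in $Z$. Inserting $x$ leaves
every other path intact.
\end{proof}

Write $x|_e=q_exp_e$. On the monoid $e\Br_re$, this map is an isomorphism
onto $\Br_\rho$, with inverse $y\mapsto p_eyq_e$. It preserves rank there,
because neither it nor its inverse can increase rank.

Relations are multiplied from left to right. Write $I_U$ for the identity
relation on a subset $U\subseteq H$, and $I=I_H$. An \emph{arrow} is a
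relation $I\cup\{(a,b)\}$ with $a\ne b$. A \emph{rich system} on $H$ is a
submonoid $M\subseteq\Br_r$ with a monoid homomorphism $\theta$ to the
relations on $H$, such that $\theta(M)$ contains all permutations, all
relations $I_U$ and all arrows. We call $r$ its \emph{degree}.

\begin{lemma}[Restriction]\label{lem:restrict}
Let $(M,\theta)$ be a rich system on $H$. Let $T$ be an idempotent
relation with $I_UTI_U=I_U$, and let $e\in M$ be an idempotent with
$\theta(e)=TI_UT$. Then $\{x|_e:x\in M\}$ is a rich system on $U$ under
\[
 \theta'(x|_e)=I_UT\,\theta(x)\,TI_U.
\]
\end{lemma}
\begin{proof}
The right side equals $I_U\theta(exe)I_U$, and $x|_e$ determines $exe$.
Thus $\theta'$ is well defined. It sends $1$ to $I_U$, and it is
multiplicative because $x|_e\,y|_e=(xey)|_e$. Let $R$ be a permutation, a
partial identity or an arrow on $U$. It is the product of $I_U$ with a
relation of the same kind on $H$, so $R=\theta(x)$ for some $x\in M$.
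Since $R=I_URI_U$, we obtain $\theta'(x|_e)=R$.
\end{proof}

\subsection{The degree bound}

\begin{lemma}\label{lem:degree}
A rich system on $h\ge2$ points has degree at least
$2^{\lfloor(h-2)/15\rfloor}$.
\end{lemma}
\begin{proof}
We prove by induction on $h$ that every element mapped to an arrow has
support of at least this size. Such an element is not the identity, which
settles $h\le16$. Let $h\ge17$, and suppose that an element with support
of size $\sigma$ maps to an arrow. We construct a rich system on $h-15$
points with such an element whose support has size at most $\sigma/2$.

\emph{Lifting permutations.} Choose an idempotent $e$ of least rank with
$\theta(e)=I$. If $\theta(y)$ is a permutation, an idempotent power of
$eye$ maps to $I$, so $\rank(eye)=\rank e$. Then $y|_e$ has full rank. It
is therefore a permutation diagram, whose inverse is one of its powers.
Restrict to $e$, with $T=I$ and $U=H$. By Lemma~\ref{lem:support}(c), no
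support grows. Conjugation by these permutation diagrams now shows that
every arrow has a preimage with support of size at most $\sigma$.

\emph{Many arrows with a common support.} Choose distinct points
$a_1,\ldots,a_8,b_1,\ldots,b_8,z$. Take such preimages $x_i$ and $y_j$ of
the arrows for $(a_i,z)$ and $(z,b_j)$. All $64$ products $x_iy_j$ are
supported in one set of size at most $16\sigma$. Restrict to an idempotent
preimage of $I_{H\setminus\{z\}}$, again with $T=I$. We obtain a rich
system on $H\setminus\{z\}$ with elements $g_1,\ldots,g_{64}$ that map to
the arrows for the pairs $(a_i,b_j)$. By Lemma~\ref{lem:support}(c), they
are still supported in one set of size at most $16\sigma$.

\emph{A small drop in rank.} In this system put $d_0=1$, and let $d_t$ be
an idempotent power of $d_{t-1}g_td_{t-1}$. No two added pairs compose.
Hence the image $T_t$ of $d_t$ is the identity together with the first $t$
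pairs. The common support gives $\rank d_0-\rank d_{64}\le16\sigma$.
Choose $t$ with $\rank d_{t-1}-\rank d_t\le\sigma/4$, and put $d=d_{t-1}$.
Since $d_t=dd_td$, the diagram $d_t|_d$ is an idempotent of the same rank
as $d_t$. By Lemma~\ref{lem:support}(a), its support has size at most
$\sigma/2$.

\emph{Removing the earlier pairs.} Let $(a_i,b_j)$ be the $t$th pair.
Obtain $U$ from $H\setminus\{z\}$ by deleting the other fourteen chosen
points. Then $|U|=h-15$, and $T=T_{t-1}$ satisfies $I_UTI_U=I_U$. Let $v$
map to $I_U$, and let $e'$ be an idempotent power of $dvd$. Its image is
the idempotent relation $TI_UT$. In the restriction to $e'$, the element
$d_t|_{e'}$ maps to
\[
 I_UTT_tTI_U=I_U\cup\{(a_i,b_j)\}.
\]
Moreover,
\[
 d_t|_{e'}=(q_{e'}p_d)\,(d_t|_d)\,(q_dp_{e'}),\qquad
 (q_{e'}p_d)(q_dp_{e'})=d|_{e'}=1,
\]
where the last equality follows from $e'de'=e'$.
Lemma~\ref{lem:support}(c) bounds the size of its support by $\sigma/2$.
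\end{proof}

\section{The lower bounds}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $L\subseteq\Sigma^*$ encode a connected graph on $h\ge2$ labels, and
let $L_0$ be the set of words without $\#$.
\begin{enumerate}
\item[(a)] Both $L^*$ and $L^+$ require at least
$\frac14\,2^{\lfloor(h-2)/15\rfloor}$ states.
\item[(b)] Both $\Sigma^*L$ and $(L\cup L_0)^2$ require
$\Omega(h/\log h)$ states.
\end{enumerate}
\end{theorem}
\begin{proof}
For $R\subseteq E$, let $w_R$ consist of the items of the pairs in $R$,
in a fixed order, followed by $\#$. For $t\ge0$, consider the word
\[
 \op_{(x,x)}\,\#\,w_{R_1}\cdots w_{R_t}\,\cl_{(y,y)}.
\]
It is an interval of a list. In a factorization into words of $L$, every
factor contains one $\#$ and every cut is a center. Thus the
factorization chooses one item from each $w_{R_i}$, and the labels of
consecutive choices must agree. The word belongs to $L^*$, or
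equivalently to $L^+$, exactly when $(x,y)\in R_1\cdots R_t$.

Take an $N$-state 2DFA for either language. By
Corollary~\ref{cor:diagrams}(a), its diagram of $w_{R_1}\cdots w_{R_t}$
determines $R_1\cdots R_t$. This defines a homomorphism from a submonoid
of $\Br_{4N}$ to the relations on $H$. The image contains every subset of
$E$, and in particular all partial identities, the transpositions of
adjacent labels, and at least one arrow. Since the graph is connected,
these transpositions generate all permutations. Conjugation gives all
arrows. Lemma~\ref{lem:degree} now proves (a).

For (b), let $U\subseteq H$ and $y\in H$. The word $w_{I_U}\cl_{(y,y)}$
has a suffix in $L$ exactly when $y\in U$. It contains one $\#$ and has no
prefix in $L$, because it does not start at a center. Hence it belongs to
$(L\cup L_0)^2$ under the same condition. An $N$-state automaton for
either language therefore assigns different diagrams to the $2^h$ words
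$w_{I_U}$. Since $|\Br_{4N}|\le(8N)^{4N}$, we obtain $4N\log(8N)\ge h$.
\end{proof}

\section{Synchronized walks and concatenation}\label{sec:walks}

\subsection{Pictures and pairs of walkers}

A \emph{track} consists of finite sets $P_0,\ldots,P_N$ of ports, called
its \emph{levels}, and a matching on $P_{j-1}\sqcup P_j$ for each
$j\in[N]$, called \emph{slice $j$}. We require $P_0=P_N=\emptyset$. The
matchings need not be perfect. A port that is unmatched in an adjacent
slice has a \emph{dead end} on that side. To \emph{follow} a track is to
move along its pairs, always leaving a port on the side opposite to the
one by which it was entered. The components of a track are cycles and
paths with two dead ends.

A \emph{picture} is a track in which every slice is a perfect matching
with at most one pair inside a level. That pair is the \emph{turn} of the
slice. Slice $j$ is a \emph{cap} if its turn lies in $P_{j-1}$, and a
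\emph{cup} if its turn lies in $P_j$. When discussing one slice, we give
the same name to two ports joined across it. The paths formed by slices
$1,\ldots,j$ define a perfect matching $\mu_j$ of $P_j$. The paths formed
by slices $j+1,\ldots,N$ define another, denoted by $\nu_j$.

The \emph{pair track} of a picture describes two walkers that stay on a
common level. Its ports on level $j$ are the two-element subsets of
$P_j$. In each slice, a subset that avoids the turn is joined to the
subset with the same name on the other level. If the turn is $\{u,w\}$,
then $\{u,q\}$ is joined to $\{w,q\}$ for every other port $q$ of that
level, and $\{u,w\}$ has a dead end. Thus, when one walker goes around a
turn, the other reverses direction.

Suppose that slice $j$ is a cap with turn $\{u,w\}$. Consider the paths
formed by slices $1,\ldots,j-1$ that start at $u$ and at $w$. They may be
the same path. Choose the names so that the path of $w$ reaches at least
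as far left as that of $u$. Let $u'$ be the other end of the path of $u$,
and let $i$ be the least level on this path. Slice $i$ is a cup, and its
turn $\{a,b\}$ consists of the only two ports of the path on level $i$.

\begin{lemma}[Two walkers]\label{lem:climb}
With this notation, the pair track has the following properties.
\begin{enumerate}
\item[(a)] The walk that leaves $\{u,u'\}$ to the left ends at the dead
end $\{a,b\}$ of slice $i$. It stays within levels $i,\ldots,j-1$, and
$\{u,u'\}$ is its only port on level $j-1$.
\item[(b)] The path that starts at the dead end $\{u,w\}$ of slice $j$
also ends at the dead end $\{a,b\}$, and it stays within the same levels.
\end{enumerate}
\end{lemma}
\begin{proof}
Removing the turn $\{a,b\}$ divides the path of $u$ into a piece
$\gamma_1$ from $u$ to $a$ and a piece $\gamma_2$ from $u'$ to $b$, for a
suitable naming of $a$ and $b$. If $u'\ne w$, let $\gamma_3$ be the part
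of the path of $w$ up to its first port $z$ on level $i$. The pieces are
disjoint. Each has exactly one port on level $j-1$ and exactly one on
level $i$. Each contains every pair of slices $i+1,\ldots,j-1$ that meets
it.

Fix two different pieces, and consider the subsets with one port on each.
Slices $i+1,\ldots,j-1$ of the pair track join these subsets only to one
another. None has a dead end in these slices, since a turn that meets a
piece lies within it. There is exactly one such subset on level $j-1$ and
exactly one on level $i$. These are the only possible ends of a path in
the subgraph under consideration, so a path joins them. When $i=j-1$,
this path is a single port.

Applied to $\gamma_1,\gamma_2$, this proves (a), and it also proves (b) if
$u'=w$. Otherwise the path in (b) is
\[
 \{u,w\}\ \longrightarrow\ \{a,z\},\ \{b,z\}\ \longrightarrow\
 \{u',w\},\ \{u',u\}\ \longrightarrow\ \{a,b\}.
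\]
The three arrows use the pieces $\gamma_1,\gamma_3$, then
$\gamma_2,\gamma_3$, and then $\gamma_1,\gamma_2$. Consecutive parts are
joined in the cup $i$ and in the cap $j$.
\end{proof}

\subsection{Finding a partner and returning}

The path in Lemma~\ref{lem:climb}(b) passes through $\{u,u'\}$, but an
automaton following it need not recognize that moment. We therefore use
the path to confine a second pair of walkers.

The \emph{double track} has the levels
\[
 (0,0),\ (1,0),\ (1,1),\ (2,1),\ \ldots,\ (N,N-1),\ (N,N).
\]
A port on level $(j,j')$ has two coordinates, which are ports of the pair
track on levels $j$ and $j'$. Between $(j-1,j-1)$ and $(j,j-1)$, slice $j$
of the pair track acts on the first coordinate and the second is fixed.
Between $(j,j-1)$ and $(j,j)$, it acts on the second coordinate and the
first is fixed. Every dead end of the double track thus comes from a dead
end in one specified coordinate.

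Let slice $j$ of the picture be a cap with turn $\{u,w\}$. For each
two-element set $Z\subseteq P_{j-1}$, the port $(\{u,w\},Z)$ on level
$(j-1,j-1)$ has a dead end on its right. Call $Z$ \emph{confirmed} if the
other dead end of its path comes from the second coordinate.

\begin{lemma}[The partner test]\label{lem:partner}
Every confirmed set is a pair of $\mu_{j-1}$. At least one confirmed set
meets $\{u,w\}$.
\end{lemma}
\begin{proof}
Follow the path from $(\{u,w\},Z)$. Its first coordinate stays on the
path of Lemma~\ref{lem:climb}(b), so it never reaches level $j$.
Consequently only slices $1,\ldots,j-1$ act on the second coordinate.
In each step, each member of that coordinate stays in place or moves
along a pair of one of these slices. If $Z$ is confirmed, the two members
finally form a turn of one of these slices. The ports of $Z$ are
therefore connected by slices $1,\ldots,j-1$, which means that
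$Z\in\mu_{j-1}$.

Now take $Z=\{u,u'\}$, in the notation of Lemma~\ref{lem:climb}. The
second coordinate stays on the walk in part (a) of that lemma. A dead end
in the first coordinate can occur only at slice $j$ or slice $i$. At
slice $j$ it lies on level $(j-1,j-1)$. There the second coordinate must
be $\{u,u'\}$, so this is the dead end from which we started. At slice
$i$ it lies on level $(i,i-1)$, but the second coordinate never reaches
level $i-1$. The other end of the path must therefore come from the second
coordinate.
\end{proof}

To test $Z$, follow its path to the other dead end, note which coordinate
caused it, and follow the path back. The next dead end encountered is the
starting one. Trying all $Z$ that meet $\{u,w\}$ therefore finds a pair of
$\mu_{j-1}$ that meets the turn, and finishes at slice $j$. In the same
way, applying the construction to the mirror image of the picture finds
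a pair of $\nu_j$ that meets the turn of a cup $j$, and finishes at that
cup.

\subsection{The automaton for a concatenation}

\begin{theorem}\label{thm:cat-upper}
If $\stc(K)\le m$ and $\stc(L)\le n$, then
$\stc(KL)=O\bigl(16^{m+n}(m+n)^6\bigr)$.
\end{theorem}
\begin{proof}
Apply Corollary~\ref{cor:diagrams}(b) to $L$, obtaining diagrams $D_a$ and
a family $\mathcal G$. Apply it also to $K^R$, using~\eqref{eq:reverse},
and reflect the diagrams. This gives diagrams $C_a$ with at most $4m+8$
ports on each side, and a family $\mathcal F$, such that $v\in K$ exactly
when some $X\in\mathcal F$ is a union of pairs of $C_\LL C_v$. Put
$r=4m+4n+8$.

For every symbol $a$, including the endmarkers, divide the disjoint union
of $C_a$ and $D_a$ into slices. Use one cap for each pair of left ports,
then one slice for the through pairs, then one cup for each pair of right
ports. A tape now determines a picture, and its cuts are among the
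levels. Every level has at most $4m+8$ ports belonging to $C$ and at most
$4n$ belonging to $D$.

Let $X$ be a set of $C$-ports and $Y$ a set of $D$-ports on level $j$.
Call $(X,Y)$ \emph{closed} if $X$ is a union of pairs of $\mu_j$ and $Y$
is a union of pairs of $\nu_j$. The input belongs to $KL$ if and only if
some member of $\mathcal F\times\mathcal G$ is closed at some cut.

We construct an automaton $A$ that checks a given $(X,Y)$ by moving it
from level $j$ to level $j-1$. If slice $j$ has no turn, the sets pass
through it. There are two other cases.

\emph{Slice $j$ is a cap with turn $\{u,w\}$.} Use the partner test to
find a pair of $\mu_{j-1}$ that meets the turn, and name it $\{u,u'\}$.
We have $\nu_{j-1}=\nu_j\cup\{\{u,w\}\}$, so keep $Y$ unchanged. If
$u'=w$, then $\mu_j$ is $\mu_{j-1}$ without this pair, and we also keep
$X$. Otherwise $\mu_j$ arises from $\mu_{j-1}$ by replacing two pairs
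$\{u,u'\},\{w,w'\}$ with $\{u',w'\}$. In this case, if $u'\in X$, replace
it with $w$. The automaton does not need to know $w'$.

\emph{Slice $j$ is a cup with turn $\{u,w\}$.} Use the reflected test to
find a pair of $\nu_j$ that meets the turn, and name it $\{u,u'\}$. Reject
if $X$ splits $\{u,w\}$ or $Y$ splits $\{u,u'\}$. Otherwise delete $u,w$
from $X$ and delete $u,u'$ from $Y$. Here $\mu_{j-1}$ is $\mu_j$ without
$\{u,w\}$. If $u'=w$, the same holds for $\nu$. If $u'\ne w$, then
$\nu_{j-1}$ arises from $\nu_j$ by replacing two pairs
$\{u,u'\},\{w,w'\}$ with $\{u',w'\}$. In this case, if $w\in Y$, replace
it with $u'$.

In every case, a closed pair is not rejected, and the new pair is closed
exactly when the old one was. On level $0$ both sets are empty, and $A$
accepts. Thus $A$ accepts exactly when the pair it was given is closed.

We count the states of $A$. The slices within a cell, and hence those of
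the double track and its reflected version, depend only on the symbol in
that cell. All the work between two head moves is therefore one
transition. When it crosses a cut, $A$ stores $X$ and $Y$, using a fixed
numbering of the ports of each level. This gives at most $2^r$
possibilities. During a test it also stores the candidate $Z$, a port of
the double track, and constantly many flags. These contribute a factor
$O(r^2\cdot r^4)$. It need not store the slice at which the test began,
because the dead end to which it returns identifies that slice. Two more
states turn arrival on level $0$ into the accepting configuration. So $A$
has $O(2^rr^6)$ states.

Let $S$ be the set of states in which $A$, outside any test, carries a
member of $\mathcal F\times\mathcal G$ to the left across a cut. The
language in Corollary~\ref{cor:diagrams}(c), for this $A$ and $S$, is
$KL$. It has a 2DFA with $O(2^rr^6)$ states.
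\end{proof}

\section{Upper bounds for star and projection}\label{sec:upper}

For the star we count behaviors at a cell. Each state leaves a given cell
in only one direction, so a single subset of $Q$ records both directions
of travel.

\begin{lemma}\label{lem:star-upper}
If $\stc(L)\le n$, then $\stc(L^*)\le(2n+1)^n\,2^{2^n}+2$, and every
projection of $L$ has a 2DFA with at most $2^{16^n}+1$ states.
\end{lemma}
\begin{proof}
Consider an input $uav$ with a distinguished cell holding the letter $a$.
Let $Q^-$ and $Q^+$ be the sets of states that move left and right on $a$.
Define partial maps
\[
 \lambda_{u,a}:\{\start\}\cup Q^-\rightharpoonup Q^+\cup\{\acc\},\qquad
 \rho_{a,v}:Q^+\rightharpoonup Q^-.
\]
For the first, run the automaton from the initial configuration, or from
the given state on the distinguished cell. Stop when it accepts or is on
that cell in a state of $Q^+$. For the second, run it from the given
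state on that cell until it is there in a state of $Q^-$. The first map
does not depend on $v$. The second depends only on $v$ and
$\delta(\cdot,a)$.

For $S\subseteq Q^-\cup Q^+$, put $S^\pm=S\cap Q^\pm$. Say that $S$
\emph{fits} $(u,a)$ if $\lambda_{u,a}$ maps $\{\start\}\cup S^-$
bijectively onto $S^+\cup\{\acc\}$. Say that it fits $(a,v)$ if
$\rho_{a,v}$ maps $S^+$ bijectively onto $S^-$. If $uav\in L$, the states
obtained by applying the two maps alternately to $\start$ form a set that
fits both. Conversely, such a set gives a bijection from
$\{\start\}\cup S$ onto $S\cup\{\acc\}$. Its iterates from $\start$ cannot
repeat, so they reach $\acc$, and $uav\in L$.

Define the \emph{type} of a nonempty word $wa$ to consist of
$\delta(\cdot,a)$ and the family of sets that fit $(u,a)$ for some
factorization $w=w'u$ with $w'\in L^*$. Then $waz\in L^*$ exactly when some
member of this family fits $(a,v)$ for some factorization $z=vz'$ with
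$z'\in L^*$. Words of the same type therefore have the same continuations
in $L^*$. There are at most $(2n+1)^n2^{2^n}$ types. Allowing one more
class for the empty word, the Myhill--Nerode theorem gives a one-way
automaton, and one further state makes it a 2DFA.

For projections, Corollary~\ref{cor:diagrams}(b) gives a one-way
nondeterministic automaton for $L$ whose states are the $16^n$ subsets of
$P$. The initial states are the members of $\mathcal G$. There is a
transition from $Y$ to $Y'$ on $a$ when $Y\sqcup Y'$ is a union of pairs
of $D_a$. The final states are the unions of pairs of $D_\RR$. Turn the
transitions on erased letters into $\varepsilon$-transitions and apply
the subset construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cat}]
The upper bounds follow from Theorem~\ref{thm:cat-upper}. For the lower
bounds, take $L$ from Lemma~\ref{lem:dense} and apply
Theorem~\ref{thm:lower}(b). The product $\Sigma^*L$ gives the bound on
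$\Cat(m,n)$ in terms of $n$. By~\eqref{eq:reverse}, its reversal
$L^R\Sigma^*$ gives the bound in terms of $m$. For the square, a
preliminary sweep looking for $\#$ shows that
$\stc(L\cup L_0)\le\stc(L)+O(1)$. Using Lemma~\ref{lem:five} instead gives
the estimates over five letters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
The upper bounds follow from Lemma~\ref{lem:star-upper}.
Lemma~\ref{lem:dense} and Theorem~\ref{thm:lower}(a) give the lower bound
for the star.

For projections, add a letter $\$$. Erasing it from $L(\$L)^*$ gives
$L^+$. A direction-determinate automaton for $L$ recognizes $L(\$L)^*$
after the addition of constantly many states. It treats $\$$ as $\RR$ in
states entered by right moves, and as $\LL$ in the other states. After
accepting a factor, it moves to the next factor and starts again, or
accepts if there is none. Theorem~\ref{thm:lower}(a) therefore applies to
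projections as well. The witness of Lemma~\ref{lem:five} gives both
lower bounds of the form $2^{2^{\Omega(n)}}$ over six letters.
\end{proof}

\section{Other acceptance conventions}\label{sec:conventions}

Other definitions of a 2DFA start on the left endmarker, permit stationary
moves, or accept by reaching a set of final states, either on the right
endmarker or anywhere. Stationary moves can be composed within the
transition table. A different starting position or accepting condition
can be simulated with constantly many additional states that sweep to the
required endmarker. These changes alter $\stc(L)$ by at most an additive
constant. The estimates for concatenation and square, and the orders
$2^{2^{(1+o(1))n}}$ and $2^{2^{\Theta(n)}}$ for star and projection,
therefore hold under each of these conventions.

\section{Conclusion}

For two-way deterministic automata, concatenation and square cost
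$2^{\Theta(m+n)}$ and $2^{\Theta(n)}$ states, while star and projection
cost doubly exponentially many. This decides between the two growth rates
left possible by the bounds of Jir\'askov\'a and Okhotin, and the answer
is the same over a fixed alphabet.

For the star, $\log\log\Star(n)$ is asymptotic to $n$. We have not
determined the corresponding constants for the other operations. Up to
lower-order terms, $\log\Cat(n,n)$ and $\log\Sq(n)$ lie between $n$ and
$8n$, and $\log\log\Proj(n)$ lies between $n$ and $4n$.

\end{document}
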